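\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\FF}{{\mathcal{F}}}
\newcommand{\PP}{{\mathcal{P}}}
\newcommand{\SSS}{{\mathcal{S}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\eop}{\hspace*{\fill}$\Box$\par\vspace{1ex}}
\newcommand{\head}[2]{\par\vspace{1ex}\noindent\textbf{#1} (\textbf{#2}).}
\newcommand{\pf}{\par\vspace{1ex}\noindent\textit{Proof}: }

\begin{document}

\title{Cycle-Free Realizations: \\ A Short Proof that Minimal = Trim + Proper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Forney and Gluesing-Luerssen that the minimal linear or group realizations on a finite tree are exactly the trim and proper ones, together with their description of the states as cosets.

Codes are treated as Boolean matrices. Trimness and properness then become one equation, $M\tr M = I$, which is preserved under products. It follows that the states on any edge index the distinct nonempty columns of the matrix of the code. These columns are the required cosets, and since they are disjoint, no realization has fewer states. The converse is a single matrix factorization. The proof also applies to infinite fields and to finite nonabelian groups.
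\end{abstract}

\section{Introduction}

Minimality of a realization is a global property, since it involves a comparison with every other realization of the same code on the same graph. On a tree, the smallest possible state spaces are identified by the State Space Theorem \cite{W89, FT93, F01}, and they can be reached by a global state-merging procedure \cite{K09}.

Forney and Gluesing-Luerssen \cite[Theorem 3]{FGL13} showed that on a tree minimality can be tested one vertex at a time. Extending a known result for trellises \cite{V98}, they proved the equivalence of three conditions: the realization is minimal; its constraint codes are trim and proper; and its states are the cosets prescribed by the State Space Theorem.

Their proof handles trimness and properness separately. Each has its own local reduction and its own clause in an induction. The domain and kernel of a ``reaching map'' are then determined, and past cosets are matched with future cosets to obtain minimality. The simplest later proof that we know of is that of Forney \cite[Section 6.3]{F14}, which improves the direction from trim and proper to minimal. It applies a theorem on cycle-free leaf fragments, drawn from a theory of fragments built on the fundamental theorem of subdirect products (Goursat's lemma).

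The idea of this paper is to write each code as a Boolean matrix and look at its columns. For the matrix $M$ of a constraint code at a state variable, we have
\begin{center}
trim + proper $\Leftrightarrow$ $M\tr M = I$.
\end{center}
This equation passes from vertices to subtrees by matrix multiplication. The description of the states and the lower bound on their number can then both be read off from the columns of the code. Apart from the rules of matrix multiplication, we need only the fact that the nonempty columns of a subgroup are cosets.

The model for this argument is the canonical form of a tree tensor network \cite{SDV06}, in which isometries are composed along a tree. The closest result there is that of Jovcheva, Seynnaeve and Vannieuwenhoven \cite{JSV25}, who characterize minimal tree tensor networks over a field by local rank conditions. Our recursion (\ref{rec}) and factorization (\ref{red}) are Boolean counterparts of steps in their proof. Viewing states as rectangles that cover a relation is also familiar from automata theory \cite{CNP91}. What we add is the observation that trim and proper constraint codes are Boolean isometries, and the resulting proof of the theorem of \cite{FGL13}. No result from these papers is assumed.

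\section{Codes, realizations, and matrices}

Until Section \ref{other}, all alphabets are finite abelian groups, or finite-dimensional vector spaces over a finite field. In the linear case, read ``subspace'' for ``subgroup'' and ``linear map'' for ``homomorphism.'' The terminology for realizations is that of \cite{F01, FGL13}.

\subsection{Codes and realizations}

A linear or group \emph{code} is a subgroup of a finite product of alphabets. An empty product is the trivial group.

A \emph{normal realization} on a finite graph has a \emph{state variable} $S_j$ with \emph{state space} $\SSS_j$ on each edge $j$, and finitely many \emph{symbol variables}, each attached to one vertex. Each vertex $i$ carries a \emph{constraint code} $\CC_i$ on the variables incident there.\footnote{In \cite{FGL13}, state variables of degree one are also allowed if their alphabets are trivial. Deleting them affects nothing below.} An assignment of values to all variables is \emph{valid} if it satisfies every constraint. The symbol parts of the valid assignments form the \emph{realized code} $\CC$.

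A realization is \emph{minimal} if no realization of $\CC$ on the same graph, with the symbols in the same places, has one state space smaller and none larger. It is \emph{locally reducible} if one state space can be made smaller by changing only the two adjacent constraint codes, without enlarging them or changing $\CC$.

A constraint code is \emph{trim at} an incident state variable $S_j$ if every value of $S_j$ occurs in one of its words. It is \emph{proper at} $S_j$ if no two of its words differ in $S_j$ alone. It is \emph{trim}, or \emph{proper}, if it is so at every incident state variable.

\subsection{Codes as Boolean matrices}

We regard a subset $M \subseteq X \times Y$ as a Boolean matrix with rows indexed by $X$ and columns by $Y$. Its \emph{column} at $y$ is the set $M(y) = \{x : (x,y) \in M\}$, and its rows are likewise subsets of $Y$. The transpose, product and tensor product are
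\begin{align*}
M\tr &= \{(y,x) : (x,y) \in M\}, \\
MN &= \{(x,z) : \exists y,\ (x,y) \in M,\ (y,z) \in N\}, \\
M \otimes N &= \{((x,u),(y,v)) : (x,y) \in M,\ (u,v) \in N\},
\end{align*}
and $I$ denotes the equality relation on any set.

The usual rules follow directly from these definitions. Products are associative, $(MN)\tr = N\tr M\tr$, and tensor products are transposed and multiplied factor by factor. All three operations take subgroups to subgroups.

\subsection{Columns and cosets}

For a subgroup $M \subseteq X \times Y$, the \emph{projection} $M_{|X}$ is the union of the columns, and the \emph{cross-section} $M_{:X}$ is the column $M(0)$. We define $M_{|Y}$ and $M_{:Y}$ in the same way from the rows. The following fact is standard; in the language of \cite{R48, K96}, it shows that subgroups are difunctional, or rectangular.

\head{Lemma}{Columns are cosets}
Up to repetition, the nonempty columns of a subgroup $M \subseteq X \times Y$ are exactly the cosets of $M_{:X}$ in $M_{|X}$. Likewise, its nonempty rows are the cosets of $M_{:Y}$ in $M_{|Y}$.

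\pf If $(x,y) \in M$, then $(x',y) \in M \Leftrightarrow (x'-x,0) \in M$. Thus any column containing $x$ equals $x + M_{:X}$, and there is such a column exactly when $x \in M_{|X}$. For rows, transpose. \eop

\section{Trimness and properness}

In this section we express trimness and properness as one equation, reduce any realization in which this equation fails, and prove the main theorem.

\subsection{Trim + proper = isometry}

We call a Boolean matrix $M$ an \emph{isometry} if $M\tr M = I$. A pair $(s,t)$ lies in $M\tr M$ exactly when the columns $M(s)$ and $M(t)$ meet. Thus an isometry is a matrix whose columns are nonempty and pairwise disjoint. Products and tensor products of isometries are isometries, since
\begin{align*}
(MN)\tr (MN) &= N\tr (M\tr M) N = I, \\
(M \otimes N)\tr (M \otimes N) &= M\tr M \otimes N\tr N = I.
\end{align*}

The \emph{matrix of $\CC_i$ at $S_j$} is $\CC_i$ itself, written as a subset of $X \times \SSS_j$, where $X$ is the product of the other alphabets at vertex $i$. Trimness at $S_j$ says that its columns are nonempty, and properness at $S_j$ says that they are pairwise disjoint. Hence \emph{$\CC_i$ is trim and proper at $S_j$ if and only if its matrix at $S_j$ is an isometry}.

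\subsection{Local reduction in one step}

The two reductions of \cite[Theorem 2]{FGL13}, trimming and merging, may be replaced by one factorization.

\head{Theorem 1}{One-step reduction}
If some constraint code of a normal linear or group realization fails to be trim or fails to be proper, then the realization is locally reducible.

\pf Let the failure occur at $S_j$. Let $M$ be the matrix of this constraint code at $S_j$, and $N$ that of the constraint code at the other end of the edge. No other constraint involves $S_j$, so $\CC$ depends on $M$ and $N$ only through $MN\tr$.

Put $U = M_{|\SSS_j}$ and $V = M_{:\SSS_j}$, and consider the subgroup
$$
Q = \{(s, s+V) : s \in U\} \subseteq \SSS_j \times (U/V).
$$
Right multiplication by $QQ\tr$ replaces each row by the union of the cosets of $V$ in $U$ that it meets. By the Lemma, $MQQ\tr = M$, and so
\begin{equation}\label{red}
MN\tr = (MQ)(NQ)\tr .
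\end{equation}
We may therefore replace $M$, $N$, $\SSS_j$ by $MQ$, $NQ$, $U/V$. The constraint codes do not grow, since each row of $Q$ has at most one element. The state space shrinks, since by hypothesis $U \neq \SSS_j$ or $V \neq \{0\}$. \eop

\subsection{Minimal realizations on trees}

Now let the graph be a finite tree. Removing an edge $j$ leaves two subtrees. We call either one the \emph{past} $\PP$ and the other the \emph{future} $\FF$, and write $\A^\PP$ and $\A^\FF$ for the products of their symbol alphabets. Then $\CC \subseteq \A^\PP \times \A^\FF$ is a Boolean matrix.

A word $a \in \A^\PP$ \emph{reaches} a state $s \in \SSS_j$ if the states inside $\PP$ can be chosen so that, together with $a$ and $s$, they satisfy all constraints in $\PP$. These pairs $(a,s)$ form a subgroup $P \subseteq \A^\PP \times \SSS_j$, the \emph{reaching matrix} of $\PP$. Let $F$ be the reaching matrix of $\FF$. The two subtrees share only the variable $S_j$, so $\CC = PF\tr$. Column by column, this reads
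\begin{equation}\label{cut}
\CC(f) = \bigcup_{s \,:\, (f,s) \in F} P(s), \qquad f \in \A^\FF .
\end{equation}

Let $i$ be the endpoint of $j$ in $\PP$, and let $M$ be the matrix of $\CC_i$ at $S_j$. Let $P_1, \ldots, P_m$ be the reaching matrices of the subtrees that hang from the other edges at $i$. These subtrees have no variables in common, so
\begin{equation}\label{rec}
P = (I \otimes P_1 \otimes \cdots \otimes P_m)\, M,
\end{equation}
where $I$ acts on the symbols at $i$. If $i$ is a leaf, then $m = 0$ and $P = M$.

We can now prove \cite[Theorem 3]{FGL13}.

\head{Theorem 2}{Minimal = trim + proper}
For a normal linear or group realization of $\CC$ on a finite tree, these conditions are equivalent:
\begin{itemize}
\item[(a)] The realization is minimal.
\item[(b)] All constraint codes are trim and proper.
\item[(c)] At every edge $j$, the map that sends a state $s$ to the set $P(s)$ of past words reaching it is an isomorphism
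$$
\SSS_j \to \CC_{|\A^\PP}/\CC_{:\A^\PP}.
$$
\end{itemize}

\pf

(a $\Rightarrow$ b) A minimal realization is not locally reducible, so this follows from Theorem 1.

(b $\Rightarrow$ c) By (\ref{rec}) and induction on the size of the subtree, every reaching matrix is an isometry. Since $F$ is an isometry, each union in (\ref{cut}) has at most one term, and every $P(s)$ occurs as a term. Since $P$ is an isometry, the sets $P(s)$ are nonempty and distinct. Thus $s \mapsto P(s)$ is a bijection onto the set of nonempty columns of $\CC$, which by the Lemma is $\CC_{|\A^\PP}/\CC_{:\A^\PP}$. It is a homomorphism because $P$ is a subgroup: we have $P(s) + P(t) \subseteq P(s+t)$, and in the linear case also $\lambda P(s) \subseteq P(\lambda s)$.

(c $\Rightarrow$ a) By (c) and the Lemma, $\CC$ has $|\SSS_j|$ disjoint nonempty columns. Take any other realization of $\CC$ on the same tree, with state space $\tilde{\SSS}_j$ and reaching matrix $\tilde{P}$. By (\ref{cut}), each of these columns contains a nonempty column of $\tilde{P}$. Hence $|\tilde{\SSS}_j| \ge |\SSS_j|$ for every $j$. \eop

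The proof gives (c) for both choices of the past at each edge, and needs only one choice to return to (a). The competing realization in the last step need not be a linear or group realization. Also, by Theorem 1, the three conditions are equivalent to local irreducibility.

\vspace{1ex}
\noindent
\textbf{Example 1} (even-weight code). Realize the binary even-weight code of length 4 on two vertices with two symbols each, the state being the parity of either pair. With the pairs ordered as $00, 11, 01, 10$, the equation $\CC = PF\tr$ is
$$
\begin{bmatrix} 1&1&0&0 \\ 1&1&0&0 \\ 0&0&1&1 \\ 0&0&1&1 \end{bmatrix}
=
\begin{bmatrix} 1&0 \\ 1&0 \\ 0&1 \\ 0&1 \end{bmatrix}
\begin{bmatrix} 1&1&0&0 \\ 0&0&1&1 \end{bmatrix}.
$$
Multiplication by $F\tr$ just repeats the columns of $P$, which are the cosets $\{00,11\}$ and $\{01,10\}$. They are disjoint, so two states are necessary. \eop

The Goursat isomorphisms, on which the development in \cite{F14} is built, were not used above. They now follow as a consequence. In a minimal realization, each codeword passes through exactly one state $s \in \SSS_j$, and the codewords through $s$ form the nonempty set $P(s) \times F(s)$. This gives a homomorphism from $\CC$ onto $\SSS_j$ with kernel $P(0) \times F(0)$. Applying (c) to both sides, we obtain
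$$
\SSS_j \cong \frac{\CC_{|\A^\PP}}{\CC_{:\A^\PP}} \cong \frac{\CC_{|\A^\FF}}{\CC_{:\A^\FF}} \cong \frac{\CC}{\CC_{:\A^\PP} \times \CC_{:\A^\FF}},
$$
which is the form of the State Space Theorem derived in \cite{FGL13}.

\section{Other alphabets}\label{other}

In this section we record what the same argument gives under different assumptions on the alphabets.

\subsection{Infinite fields}

Theorems 1 and 2 hold for finite-dimensional linear realizations over any field, with size measured by dimension. Our matrix operations make sense for infinite index sets. In Theorem 1, the new constraint codes are linear images of subspaces of the old ones, so their dimensions do not grow.

Only the count in (c $\Rightarrow$ a) must be restated. Let $W \subseteq \tilde{\SSS}_j$ be the subspace of states that are reached from both sides. For $s \in W$, the column $\tilde{P}(s)$ is nonempty, and by (\ref{cut}) and the Lemma it lies in exactly one coset of $\CC_{:\A^\PP}$ in $\CC_{|\A^\PP}$. The resulting map $W \to \CC_{|\A^\PP}/\CC_{:\A^\PP}$ is linear because $\tilde{P}$ is a subspace. It is onto because every codeword passes through a state in $W$. Hence $\dim \tilde{\SSS}_j \ge \dim \SSS_j$.

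\subsection{Nonabelian groups}

Theorems 1 and 2 also hold for arbitrary finite groups, written multiplicatively. In the Lemma, replace $x' - x$ by $x^{-1}x'$. Conjugation by elements of $M$ shows that each cross-section of $M$ is normal in the corresponding projection, so every quotient that we have formed is a group. Nothing else changes.

\subsection{Unstructured codes}

Finally, let the alphabets be finite sets and the constraint codes arbitrary subsets. The proof that (b) yields $|\SSS_j|$ disjoint nonempty columns of $\CC$ uses no algebra, and neither does the final count. Thus any trim and proper realization on a finite tree has the fewest possible states on every edge. Similar results are known for biproper trellises \cite{K96, V98} and bideterministic automata \cite{TU03}. The converse, however, fails in this generality.

\vspace{1ex}
\noindent
\textbf{Example 2} (nonrectangular code). Place the two symbols of $\CC = \{00, 01, 11\}$ at the two ends of a single edge. The columns $\{0\}$ and $\{0,1\}$ of $\CC$ are neither equal nor disjoint. Therefore no realization of $\CC$ on this graph, minimal or otherwise, is both trim and proper. \eop

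\section{Conclusion}

We have proved the ``minimal = trim + proper'' theorem in full from the equation $M\tr M = I$ and the fact that the nonempty columns of a subgroup are cosets. As in the earlier proofs, we cut an edge and argue by induction on subtrees. However, there is now one local condition and one local reduction, and the inductive step is a product of isometries. The equivalence requires no computation of the domain or kernel of a reaching map, no matching of past and future cosets, and no structure theorem for subdirect products or fragments.

\end{document}
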